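# A short proof that there are infinitely many commensurability classes of pseudomodular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou, Tan and Vo proved that there are infinitely many commensurability classes of finite-area Fuchsian groups in $\mathrm{PGL}_2(\mathbb Q)$ with cusp set $\mathbb Q\cup\{\infty\}$. We give a short elementary proof, using reflections in a right-angled polygon whose ideal vertices form a Farey sequence. Dirichlet's approximation theorem determines the cusp set, and one trace separates the commensurability classes.

## 1. Introduction

Write $\hat{\mathbb Q}=\mathbb Q\cup\{\infty\}$, and let $\mathbb H$ be the upper half-plane. A *cusp* of a Fuchsian group is a fixed point of one of its parabolic elements. Two Fuchsian groups are *commensurable* if they have finite-index subgroups that are conjugate in $\mathrm{Isom}(\mathbb H)$. Equivalently, their quotients have isometric finite covers.

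A Fuchsian group $\Gamma\le \mathrm{PGL}_2(\mathbb Q)$ of finite coarea is *pseudomodular* if its cusp set is $\hat{\mathbb Q}$ and it is not commensurable with $\mathrm{PSL}_2(\mathbb Z)$. The quotient $\mathbb H/\Gamma$ is then called a pseudomodular surface.

**Theorem** (Lou–Tan–Vo [5, Theorem 1.1]). *There are infinitely many commensurability classes of pseudomodular groups and surfaces.*

### Previous work

Long and Reid [4] introduced pseudomodular groups, found four commensurability classes, and asked whether there are infinitely many. They determined cusp sets by covering the line with "killer intervals", on each of which some group element lowers denominators.

Lou, Tan and Vo [5] answered the question by gluing marked ideal triangles into "hyperbolic jigsaws". Their proof has four parts:

- an analysis of the resulting triangulations of $\mathbb H$;
- a covering by killer intervals;
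- a proof of non-arithmeticity by Takeuchi's criterion;
- a proof of incommensurability by Margulis's commensurator theorem, together with an argument of Leininger on maximal horocycles.

Galaz-García [2] obtained further families by the same scheme. Lou, Tan and Vo [6] then extended their result to every integral jigsaw set, building on the theory in [5].

### What is new

The construction and the proof are new. For each odd prime $n$ we define an explicit Fuchsian group $\Gamma_n\le\mathrm{PGL}_2(\mathbb Q)$ of finite coarea and prove two statements:

1. The cusp set of $\Gamma_n$ is $\hat{\mathbb Q}$ (Proposition 2).
2. The prime $n$ can be read off from the traces of any finite-index subgroup of $\Gamma_n$ (Lemma 3 and Proposition 4).

The main new step is to measure a rational number against all the ideal vertices of a fundamental polygon, instead of by its denominator. This gives a two-case descent that works for all $n$ at once. Since the prime can then vary, one trace distinguishes the groups both from each other and from the modular group.

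We use no jigsaws, killer intervals, arithmeticity criteria, commensurators or horocycles. We do not address the finer results of [5] on which jigsaw groups are pseudomodular.

The proof quotes only three textbook facts.

- **Poincaré** [8, §7.1]. The reflections in the sides of a finite-sided convex hyperbolic polygon of finite area, with all angles $\pi/2$ or $0$, generate a discrete group with that polygon as a fundamental domain.
- **Farey** [3, Theorem 28]. Consecutive terms $a/b<a'/b'$ of a Farey sequence satisfy $a'b-ab'=1$.
- **Dirichlet** [3, Theorem 36]. For every real $y$ and integer $K\ge1$, there are coprime integers $a,b$ with $1\le b\le K$ and $|by-a|<1/K$.

### Borrowed ideas

Finding the cusp set by descent goes back to [4]. Combining many modular triangles with one non-modular piece appears in [5]. Reflecting a piece of an arithmetic quotient in a rational geodesic is in the spirit of Agol [1].

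The invariant in §4 is an elementary form of Vinberg's ring of definition. Vinberg [9] used that ring to distinguish rational Fuchsian groups arising from reflections, and Norfleet [7] used a related $p$-adic invariant.

## 2. The groups

We identify $\mathrm{Isom}(\mathbb H)$ with $\mathrm{PGL}_2(\mathbb R)$. A matrix of positive determinant acts as a Möbius map of $z$, and a matrix of negative determinant as a Möbius map of $\bar z$. In both cases the action on a boundary point $p/q$ is given by the linear action on the column vector $(p,q)$.

For points of $\hat{\mathbb Q}$ in lowest terms, with $\infty=1/0$, put
$$D(p/q,\ a/b)=|pb-qa|.$$
If the fractions are not in lowest terms, the right side is an upper bound for $D$.

Fix an odd prime $n$, and put
$$c=\frac{n+1}{n},\qquad K=(n+1)^2 .$$
Let $F=\{0=v_0<v_1<\dots<v_m=1\}$ be the Farey sequence of order $K$, that is, the set of fractions in $[0,1]$ with denominator at most $K$. Note that $v_1=1/K$. Call the open intervals
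$$(-\infty,0),\quad (v_0,v_1),\ \dots,\ (v_{m-1},v_m),\quad (1,c)$$
the *gaps*. The circle $\mathbb R\cup\{\infty\}$ is the disjoint union of $F$, the gaps, and the closed arc $[c,\infty]$.

**The reflections.** The two endpoints of any gap $I$ satisfy $D=1$. This is immediate for the first and last gaps, and is the Farey property for the others. So primitive integer vectors $e,f$ representing the endpoints form a basis of $\mathbb Z^2$. The reflection $\rho_I$ in the geodesic joining the endpoints is given by
$$\rho_I:\quad e\mapsto e,\qquad f\mapsto -f,$$
which is a matrix in $\mathrm{GL}_2(\mathbb Z)$.

We use one more reflection, in the semicircle $C=\{|z|^2=c\}$:
$$\sigma(z)=c/\bar z,\qquad \sigma=\begin{pmatrix}0&n+1\\ n&0\end{pmatrix}.$$

**The polygon.** Let $P$ be the region of $\mathbb H$ given by $\operatorname{Re}z\ge0$ and $|z|^2\le c$, with the open half-discs over the bounded gaps removed. It is an intersection of hyperbolic half-planes, so it is convex.

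Since $1<\sqrt c<c$, the boundary of $P$ runs as follows. It goes from $0$ to $1$ along the semicircles over the intervals $(v_{i-1},v_i)$. It then climbs the semicircle over $(1,c)$ until it meets $C$, follows $C$ to $i\sqrt c$, and descends the imaginary axis to $0$.

Thus $P$ has finite area, its ideal vertices are the points of $F$, and it has two other vertices, both on $C$. The angles at these two vertices are right angles. Indeed, $\sigma$ exchanges $0$ with $\infty$ and $1$ with $c$, so it preserves both of the geodesics that cross $C$ there.

By Poincaré's theorem, the group $W_n\le \mathrm{PGL}_2(\mathbb Q)$ generated by $\sigma$ and the $\rho_I$ is discrete, with fundamental domain $P$. **Let $\Gamma_n$ be its orientation-preserving subgroup.** This has index two, so it is a Fuchsian group of finite coarea.

## 3. Every rational number is a cusp

For $x\in\hat{\mathbb Q}$, define the non-negative integers
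$$h(x)=\min_{v\in F}D(x,v),\qquad s(x)=\sum_{v\in F}D(x,v).$$

**Lemma 1.** *Let $x\in\hat{\mathbb Q}$.*

*(a) If $x$ lies in a gap $I$, then $h(\rho_Ix)\le h(x)$ and $s(\rho_Ix)<s(x)$.*

*(b) If $x\in[c,\infty]$, then $h(\sigma x)<h(x)$.*

*Proof.* (a) Let $e,f$ be the basis attached to $I$, and let $v\in F$. Represent $x$ and $v$ by primitive vectors $\alpha e+\beta f$ and $\gamma e+\delta f$. Then $\rho_Ix$ is represented by the primitive vector $\alpha e-\beta f$. Hence
$$D(\rho_Ix,v)^2-D(x,v)^2=(\alpha\delta+\beta\gamma)^2-(\alpha\delta-\beta\gamma)^2=4\alpha\beta\gamma\delta .$$
The product of the two coordinates in the basis $e,f$ has one sign on $I$, and the opposite sign on the complementary open arc. Since $x\in I$ and $v\notin I$, we have $\alpha\beta\gamma\delta\le0$, with equality only if $v$ is an endpoint of $I$.

So $D(\rho_Ix,v)\le D(x,v)$ for every $v\in F$. The inequality is strict for some $v$, because $F$ has more than two points.

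(b) Write $x=p/q$ in lowest terms, with $p>0$ and $0\le q\le np/(n+1)$. Every reduced fraction $a/b\in F$ has $a\le b$, so
$$pb-qa\ \ge\ b(p-q)\ \ge\ p-q\ \ge\ \frac{p}{n+1}.$$
Therefore $h(x)\ge p/(n+1)$.

Now consider
$$y=\sigma x=\frac{(n+1)q}{np}\in[0,1].$$
By Dirichlet's theorem, there are coprime $a,b$ with $1\le b\le K$ and $|by-a|<1/K$. Since $0\le by\le b$, the integer $a$ satisfies $0\le a\le b$, so $a/b\in F$. Hence
$$h(y)\ \le\ D(y,a/b)\ \le\ np\,|by-a|\ <\ \frac{np}{(n+1)^2}\ <\ \frac p{n+1}\ \le\ h(x).\qquad\square$$

**Proposition 2.** *The cusp set of $\Gamma_n$ is $\hat{\mathbb Q}$.*

*Proof.* A parabolic rational matrix has a repeated, hence rational, eigenvalue. So its fixed point lies in $\hat{\mathbb Q}$.

Conversely, take any $W_n$-orbit in $\hat{\mathbb Q}$. Choose $x$ in it with $h(x)$ least and, subject to that, with $s(x)$ least. By Lemma 1, $x$ lies neither in a gap nor in $[c,\infty]$. So $x\in F$, and $x$ is an ideal vertex of $P$.

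The product of the reflections in the two sides ending at $x$ is a parabolic element of $\Gamma_n$ fixing $x$. Since $\Gamma_n$ is normal in $W_n$, every point of the orbit is a cusp of $\Gamma_n$. $\square$

## 4. The groups are incommensurable

For $g\in\mathrm{PGL}_2(\mathbb R)$, put
$$\tau(g)=\frac{(\operatorname{tr}g)^2}{\det g}.$$
This does not depend on the matrix representing $g$, and it is invariant under conjugation. For $\Gamma\le\mathrm{PGL}_2(\mathbb Q)$, let $S(\Gamma)$ be the set of primes that divide the reduced denominator of $\tau(g)$ for some $g\in\Gamma$. Clearly $S(\mathrm{PSL}_2(\mathbb Z))=\varnothing$.

**Lemma 3.** *Commensurable Fuchsian groups in $\mathrm{PGL}_2(\mathbb Q)$ have the same set $S$.*

*Proof.* Since $\tau$ is invariant under conjugation, it suffices to show that $S(\Gamma)\subseteq S(\Gamma')$ when $\Gamma'$ has finite index in $\Gamma$.

Let $g\in\Gamma$, and choose $k\ge1$ with $g^k\in\Gamma'$. If $\lambda$ is the ratio of the eigenvalues of $g$, then
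$$\tau(g)=\lambda+\lambda^{-1}+2,\qquad \tau(g^k)=\lambda^k+\lambda^{-k}+2 .$$
So $\tau(g^k)$ is a monic polynomial of degree $k$ in $\tau(g)$, with integer coefficients. Any prime dividing the denominator of $\tau(g)$ therefore divides the denominator of $\tau(g^k)$. $\square$

**Proposition 4.** *The largest element of $S(\Gamma_n)$ is $n$.*

*Proof.* The generators of $W_n$ are integer matrices of determinant $-1$ or $-n(n+1)$. So every prime in $S(\Gamma_n)$ divides $n(n+1)$. As $n+1$ is even and greater than $2$, every such prime is at most $n$.

For the gap $I=(0,1/K)$, the element
$$\sigma\rho_I=\begin{pmatrix}0&n+1\\ n&0\end{pmatrix}\begin{pmatrix}1&0\\ 2K&-1\end{pmatrix}=\begin{pmatrix}2(n+1)^3&-(n+1)\\ n&0\end{pmatrix}$$
lies in $\Gamma_n$, and $\tau(\sigma\rho_I)=4(n+1)^5/n$. Since $n$ is an odd prime, $n\in S(\Gamma_n)$. $\square$

**Proof of the Theorem.** For each odd prime $n$, the Fuchsian group $\Gamma_n\le\mathrm{PGL}_2(\mathbb Q)$ has finite coarea by §2, and cusp set $\hat{\mathbb Q}$ by Proposition 2. By Lemma 3 and Proposition 4, none of these groups is commensurable with $\mathrm{PSL}_2(\mathbb Z)$, and no two are commensurable with each other. So the groups $\Gamma_n$, and the surfaces $\mathbb H/\Gamma_n$, are pseudomodular and pairwise incommensurable. $\blacksquare$

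**Remark.** Modulo rational squares, every element of $\Gamma_n$ has determinant $1$ or $n(n+1)$. So $\Gamma_n\cap\mathrm{PSL}_2(\mathbb Q)$ has index at most two in $\Gamma_n$. Passing to a finite-index subgroup changes neither the cusp set nor the commensurability class. The examples may therefore be taken inside $\mathrm{PSL}_2(\mathbb Q)$ and, by Selberg's lemma, torsion-free.
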